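\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\HH}{\mathcal H}
\newcommand{\KK}{\mathcal K}
\newcommand{\EE}{\mathcal E}
\newcommand{\PP}{\mathcal P}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Aut}{Aut}

\title[Closed whirly subgroups]{Spatial factors of Gaussian near-actions and closed whirly subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
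Pestov proved that the group of measurable maps into a non-trivial amenable second countable locally compact group embeds into $\Aut(X,\mu)$ as a closed subgroup whose action is whirly. A Polish group with such an embedding must be unitarily representable, and must have a near-action without a spatial model. We show that these two conditions are sufficient for abelian groups and for Banach--Lie groups. They are sufficient for an arbitrary Polish group if the near-action can be chosen Gaussian, and a unitarily representable group has such a near-action unless it satisfies a compactness condition of Schwartz type. In particular, the Hilbert space has a topologically faithful whirly action, which answers a question of Glasner and Weiss. The proofs rest on two general facts: every Gaussian near-action is the product of a spatial one and a whirly one, and whirly representations absorb all others under tensor products.
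\end{abstract}

\maketitle

\section{Introduction}

Let $(X,\mu)$ be a standard non-atomic probability space, and give the group $\Aut(X,\mu)$ of its automorphisms the weak topology. A \emph{near-action} of a Polish group $G$ is a continuous homomorphism $G\to\Aut(X,\mu)$. It is \emph{spatial} if it is isomorphic to a near-action coming from an everywhere defined Borel action. Say that $G$ has the \emph{Mackey property} if all its near-actions are spatial. Locally compact groups have this property by the work of Mackey, Varadarajan and Ramsay (cf.\ \cite{GTW}, Thm.~0.3), and so do closed subgroups of $S_\infty$ \cite{GW}.

At the other extreme, a near-action is \emph{whirly} if for all sets $A,B$ of positive measure there are elements $g$ arbitrarily close to the identity with $\mu(gA\cap B)>0$. Glasner, Tsirelson and Weiss \cite{GTW,GW} deduced from concentration of measure that all ergodic near-actions of a L\'evy group are whirly. A group with the latter property is now itself called \emph{whirly}.

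By a \emph{closed whirly embedding} of $G$ we mean a topological isomorphism of $G$ onto a closed subgroup of $\Aut(X,\mu)$ whose action on $(X,\mu)$ is whirly. Glasner and Weiss asked if only L\'evy groups admit one. The following result showed that this is not so.

\begin{theorem}[Pestov \cite{P}, Thm.~6.1]\label{th:pestov}
If $H\neq\{e\}$ is amenable, locally compact and second countable, then the group $L^0(X,\mu;H)$ of measurable maps, with the topology of convergence in measure, admits a closed whirly embedding.
\end{theorem}

Pestov and Schneider \cite{PS} later proved that $L^0(X,\mu;H)$ is whirly for every amenable topological group $H$. The most general embedding theorem known to us is the next one. Recall that a Polish group is \emph{unitarily representable} if it is isomorphic to a topological subgroup of $U(\ell^2)$, or equivalently of $O(\ell^2)$, with the strong topology.

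\begin{theorem}[H\"oll and Schneider \cite{HS}, Thm.~1.3]\label{th:hs}
A unitarily representable Polish group has a topologically faithful ergodic near-action. Hence, if it is non-trivial and whirly, it admits a closed whirly embedding.
\end{theorem}

They apply this to non-amenable groups, among them groups of measurable maps, full groups, and unitary groups of $\mathrm{II}_1$ factors. In both theorems one action is whirly because all ergodic actions of the group are. This approach gives nothing for a group such as $\ell^2$, whose continuous characters separate points. Whether $\ell^2$ has a topologically faithful whirly action is another of the problems at the end of \cite{GW}.

Our aim is to find out which Polish groups admit a closed whirly embedding. Such a group is unitarily representable and fails the Mackey property, and the best one can hope for is that nothing else is needed. We prove this for all abelian Polish groups and all separable Banach--Lie groups. For a general unitarily representable group, we prove that one non-spatial \emph{Gaussian} near-action is enough. Such a near-action exists as soon as the group fails a purely topological condition, modelled on the definition of a Schwartz space (Theorem \ref{th:main}). This covers the closed whirly embeddings of Theorems \ref{th:pestov} and \ref{th:hs}, and it settles the question about $\ell^2$. No concentration of measure is used. The case we leave open is that of non-abelian groups all of whose Gaussian near-actions are spatial.

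Two results obtained on the way may be of separate interest. First, every orthogonal representation splits into a spatial and a whirly summand (Theorem \ref{th:split}). This is a structural answer to the problem of describing whirly representations (\cite{P}, Problem 4). Second, every abelian Polish group, representable or not, either has the Mackey property or has a non-trivial whirly near-action (Corollary \ref{c:dichotomy}).

\section{$G$-continuous functions on products}

Throughout, $G$ is a Polish group. Hilbert spaces are separable and, unless stated otherwise, real. Representations are orthogonal and strongly continuous. A representation or a near-action is \emph{topologically faithful} if it is an embedding of topological groups. Its image is then closed, being Polish.

We will need near-actions on standard $\sigma$-finite measure spaces $(Y,\nu)$, possibly with atoms. These are continuous homomorphisms to the Polish group $\Aut(Y,\nu)$, topologized through the Koopman representation $gf=f\circ g^{-1}$ on $L^2(Y)$. The induced action on $L^1(Y)$ is strongly continuous too. The words ``spatial'', ``whirly'' and ``Mackey property'' always refer to probability measures.

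Following \cite{GTW} (and \cite{HL} for infinite measures), call $f\in L^\infty(Y)$ \emph{$G$-continuous} if $\norm{gf-f}_\infty\to0$ as $g\to e$. Denote by $Q_Y$ the orthogonal projection of $L^2(Y)$ onto the closure of the space of square integrable $G$-continuous functions. It commutes with $G$, and with every automorphism of $Y$ that commutes with $G$. We extend it linearly to complex functions. If $\nu$ is a probability measure, then $Q_Y1=1$.

\begin{theorem}[\cite{GTW}, Thm.~2.2 and Prop.~3.3; \cite{GW}, Thm.~3.10]\label{th:gtw}
A near-action on a probability space $Y$ is spatial if and only if $Q_Y$ is the identity. It is whirly if and only if $Q_Y$ is the projection $\E$ onto the constants.
\end{theorem}

We use this criterion from now on without comment.

\begin{lemma}\label{l:product}
For the diagonal near-action on a product of two $\sigma$-finite spaces,
\[Q_{Y\times Y'}=Q_Y\otimes Q_{Y'}.\]
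\end{lemma}

\begin{proof}
Tensor products of $G$-continuous functions are $G$-continuous, so $Q_{Y\times Y'}\geq Q_Y\otimes Q_{Y'}$. Conversely, let $F\in L^2(Y\times Y')$ be $G$-continuous. For $\psi\in L^1(Y')\cap L^2(Y')$, the function $F_\psi(y)=\int F(y,y')\psi(y')\,d\nu'(y')$ is bounded and square integrable. Since $g(F_\psi)=(gF)_{g\psi}$,
\[\norm{gF_\psi-F_\psi}_\infty\leq\norm{gF-F}_\infty\norm{\psi}_1+\norm F_\infty\norm{g\psi-\psi}_1.\]
Thus $Q_YF_\psi=F_\psi$ for a dense set of $\psi$, that is, $(Q_Y\otimes1)F=F$. By symmetry, $(1\otimes Q_{Y'})F=F$.
\end{proof}

\begin{remark}
A special case is that the product of two whirly near-actions is whirly. This is known, see \cite{KSZ}, Thm.~E.
\end{remark}

\section{Spatial and whirly representations}

We recall some standard facts about Gaussian spaces (\cite{J}, Chs.~3 and 4; \cite{KL}, Appendix E). To a Hilbert space $\HH$ one associates a standard probability space $\Omega_\HH$, non-atomic if $\HH\neq0$, and a linear isometry $W\colon\HH\to L^2(\Omega_\HH)$ onto a generating space of centred Gaussian variables. One has $\Omega_{\HH\oplus\KK}=\Omega_\HH\times\Omega_\KK$. The functions
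\[\EE(\xi)=\exp\left(W\xi-\norm\xi^2/2\right),\qquad\xi\in\HH,\]
span a dense subspace of $L^2(\Omega_\HH)$, and
\[\norm{\EE(\xi)}_1=1,\qquad\ip{\EE(\xi)}{\EE(\eta)}=\exp\ip\xi\eta,\qquad\ip{\EE(\xi)}{W\eta}=\ip\xi\eta.\]
The chaos decomposition identifies $L^2(\Omega_\HH)$ with the sum $\bigoplus_{n\geq0}\HH^{\odot n}$ of symmetric tensor powers, and $\EE(\xi)$ with $\sum\xi^{\otimes n}/\sqrt{n!}$. A contraction $T\colon\HH\to\KK$ has a second quantization $\Gamma(T)=\bigoplus T^{\otimes n}$. This operator sends $\EE(\xi)$ to $\EE(T\xi)$ and is a contraction for both the $L^2$ and the $L^\infty$ norms.

A representation $\pi$ of $G$ in $\HH$ defines the \emph{Gaussian near-action} on $\Omega_\HH$, whose Koopman operators are $\Gamma(\pi(g))$. It is topologically faithful if $\pi$ is. We call $\pi$ \emph{spatial} or \emph{whirly} if its Gaussian near-action is.

\begin{theorem}\label{th:split}
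Let $\pi$ be a representation of a Polish group in $\HH$. There is a unique orthogonal decomposition $\HH=\HH_s\oplus\HH_w$ into invariant subspaces such that $\pi$ is spatial on $\HH_s$ and whirly on $\HH_w$. If $P$ is the projection onto $\HH_s$, then $Q_{\Omega_\HH}=\Gamma(P)$. Moreover, $\pi$ is whirly if and only if it has no non-zero spatial subrepresentation.
\end{theorem}

The proof borrows the rotation trick behind the classical characterizations of the normal law by P\'olya, Kac and Bernstein.

\begin{proof}
Put $Q=Q_{\Omega_\HH}$ and $\kappa(\xi,\eta)=\ip{Q\EE(\xi)}{\EE(\eta)}$. Let $P=W^\ast QW$, a positive contraction on $\HH$. The rotation
\[R(\xi,\eta)=2^{-1/2}(\xi-\eta,\xi+\eta)\]
commutes with $\pi\oplus\pi$. By Lemma \ref{l:product}, the orthogonal operator $\Gamma(R)$ therefore commutes with $Q\otimes Q$. It sends $\EE(\xi)\otimes1$ to $\EE(\xi/\sqrt2)\otimes\EE(\xi/\sqrt2)$, and so
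\[\kappa(\xi,\eta)=\kappa(\xi/\sqrt2,\eta/\sqrt2)^2.\]
The function $\EE(t\xi)-1$ has mean zero and equals $tW\xi+O(t^2)$ in $L^2$ as $t\to0$. Hence $\kappa(t\xi,t\eta)=1+t^2\ip{P\xi}\eta+O(t^3)$, and
\[\kappa(\xi,\eta)=\lim_{n\to\infty}\kappa(2^{-n/2}\xi,2^{-n/2}\eta)^{2^n}=\exp\ip{P\xi}\eta.\]
This says that $Q=\Gamma(P)$. Thus $P$ is the restriction of $Q$ to the first chaos, so it is an orthogonal projection commuting with $\pi$.

Let now $\HH=\HH_1\oplus\HH_2$ be any orthogonal decomposition into invariant subspaces. By Lemma \ref{l:product}, $\Gamma(P)=Q_{\Omega_{\HH_1}}\otimes Q_{\Omega_{\HH_2}}$. Applying this to functions $\EE(\xi)\otimes1$, we see that $\pi$ is spatial on $\HH_1$ exactly when $\HH_1\subseteq P\HH$, and whirly on $\HH_1$ exactly when $\HH_1\subseteq\ker P$. All the assertions follow.
\end{proof}

\begin{theorem}\label{th:tensor}
If $\pi$ is whirly, then $\pi\otimes\rho$ is whirly for every representation $\rho$.
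\end{theorem}

\begin{proof}
Let $\pi$ act in $\HH$ and $\rho$ in $\KK$. Let $f$ be a $G$-continuous function on $\Omega_{\HH\otimes\KK}$, with chaos decomposition $f=\sum f_n$. By Theorem \ref{th:split}, it is enough to show that $f_1=0$ for every such $f$.

For $\eta\in\KK$ with $\norm\eta\leq1/2$, define a contraction $J_\eta\colon\HH\otimes\KK\to\HH$ by $J_\eta(\xi\otimes\zeta)=\ip\zeta\eta\xi$, and put
\[F_\eta=\Gamma(J_\eta)f\in L^\infty(\Omega_\HH).\]
We have $\pi(g)J_\eta=J_{\rho(g)\eta}\,(\pi\otimes\rho)(g)$. Therefore $gF_\eta=\Gamma(J_{\rho(g)\eta})(gf)$, and
\begin{equation}\label{eq:equiv}
\norm{gF_\eta-F_{\rho(g)\eta}}_\infty\leq\norm{gf-f}_\infty.
\end{equation}

Next we estimate pointwise how $F_\eta$ depends on $\eta$. View $f_n$ as an element of $\HH^{\otimes n}\otimes\KK^{\otimes n}$, and let $\Phi_n$ be its orthogonal projection onto
\[\HH^{\odot n}\otimes\KK^{\otimes n}\subseteq L^2(\Omega_\HH;\KK^{\otimes n}).\]
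Then $\norm{\Phi_n}_2\leq\norm f_2$. The tensor $J_\eta^{\otimes n}f_n$ is symmetric, and is obtained by pairing $f_n$ with $\eta^{\otimes n}$. So it equals the function $x\mapsto\ip{\Phi_n(x)}{\eta^{\otimes n}}$. For $\eta,\eta'$ of norm at most $1/2$ one has $\norm{\eta^{\otimes n}-\eta'^{\otimes n}}\leq n2^{1-n}\norm{\eta-\eta'}$. Summing over $n$, we get
\begin{equation}\label{eq:lip}
\abs{F_\eta-F_{\eta'}}\leq L\,\norm{\eta-\eta'}\quad\text{a.e.},\qquad\text{where }L(x)=\sum_{n\geq1}n2^{1-n}\norm{\Phi_n(x)}.
\end{equation}
The function $L$ is square integrable, hence finite a.e.

Suppose some $F_\eta$ is not constant. Choose $a<b$ and $C$ so that the sets
\[A=\{F_\eta<a\},\qquad B=\{F_\eta>b\}\cap\{L\leq C\}\]
have positive measure. If $gA\cap B$ is not null, then (\ref{eq:equiv}) and (\ref{eq:lip}) give
\[b-a\leq\norm{gf-f}_\infty+C\norm{\rho(g)\eta-\eta}.\]
This fails for all $g$ near $e$, contrary to $\pi$ being whirly. So every $F_\eta$ is constant. In particular $J_\eta f_1=0$ whenever $\norm\eta\leq1/2$, and $f_1=0$.
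\end{proof}

One might expect $\pi$ to be whirly whenever all the Gaussian processes $g\mapsto W\pi(g)\xi$, $\xi\neq0$, are unbounded near the identity. The following example, not needed for the main theorem, shows that this is false.

\begin{example}\label{ex:content}
Let $\Lambda$ be the group of $\pm1$-valued dyadic step functions on $[0,1)$. Let $\ell(g)$ be the infimum of $\sum\abs{I_j}^{1/3}$ over finite covers of $\{g=-1\}$ by dyadic intervals $I_j$, which may be taken disjoint. The completion $G$ of $\Lambda$ in the invariant metric $\ell(gh^{-1})$ has a representation $\pi$ in $L^2[0,1)$ by multiplication.

Every neighbourhood $V$ of $e$ contains all $g\in\Lambda$ equal to $1$ outside a sufficiently short dyadic interval. Using Rademacher functions on such an interval, one sees that $\pi(V)\xi$ is not precompact for any $\xi\neq0$. By Sudakov's inequality, the corresponding process is almost surely unbounded on $V\cap\Lambda$.

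Nevertheless, $\pi$ is spatial. Let $A_C$ be the event that $\abs{W\one_I}\leq C\abs I^{1/3}$ for all dyadic $I$. Its probability tends to $1$ as $C\to\infty$, by a union bound. Fix a dyadic interval $J$, and let $f$ equal $W\one_J$ on $A_C$ and $C$ elsewhere. For a disjoint cover $(I_j)$ as above,
\[gW\one_J-W\one_J=\sum\nolimits_j\left(gW\one_{I_j\cap J}-W\one_{I_j\cap J}\right),\]
so $\abs{gf-f}\leq2C\ell(g)$ on $A_C\cap gA_C$. Also $gf=C\geq f$ off $gA_C$. Hence the function $f'=\inf_{g\in\Lambda}(gf+2C\ell(g))$ equals $W\one_J$ on $A_C$. It satisfies $\norm{gf'-f'}_\infty\leq2C\ell(g)$, so it is $G$-continuous. Thus the algebra of $G$-continuous functions generates the whole $\sigma$-algebra, and is dense in $L^2$.
\end{example}

\section{A condition of Schwartz type}

Say that $G$ satisfies the \emph{Schwartz condition} if for every neighbourhood $V$ of $e$ there is a neighbourhood $U$ of $e$ with the following property: for every $k\geq1$, each infinite subset of $U$ contains an infinite set $A$ such that
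\[(AA^{-1})^k\subseteq V.\]
For a locally convex space this is Grothendieck's definition of a Schwartz space. A related notion for abelian groups was introduced in \cite{ACDT}. The condition passes to subgroups, and holds for locally compact groups and for $S_\infty$.

\begin{example}\label{ex:L0}
If $H$ is any non-trivial Polish group, then $L^0(X,\mu;H)$ fails the Schwartz condition. Fix $h\neq e$ in $H$, and let $V$ consist of the maps that take the values $h^{\pm1}$ on a set of measure less than $1/4$. Given $U$, choose $k$ so that $U$ contains all maps equal to $e$ outside a set of measure $1/(2k)$. Take independent sets $B_1,B_2,\ldots$ of this measure, and let $g_n$ equal $h$ on $B_n$ and $e$ elsewhere. For distinct indices, the product $g_{n_1}g_{n_2}^{-1}\cdots g_{n_{2k-1}}g_{n_{2k}}^{-1}$ equals $h^{\pm1}$ at every point lying in exactly one of the sets $B_{n_i}$. These points have measure $(1-\frac1{2k})^{2k-1}>\frac14$, so the product is not in $V$.
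\end{example}

\begin{example}\label{ex:ufss}
A group is \emph{uniformly free from small subgroups} (Enflo \cite{En}) if, for some neighbourhood $V$ of $e$, the sets
\[V_{(k)}=\{g\colon g,g^2,\ldots,g^k\in V\}\]
form a basis at $e$. Quasi-Banach spaces are such. So are Banach--Lie groups: if $V$ is the exponential of a small ball of radius $r$, then $V_{(k)}$ is the exponential of the ball of radius $r/k$.

A Polish group of this kind satisfies the Schwartz condition only if it is locally compact. Indeed, take a symmetric $U$ corresponding to $V$. As $e\in AA^{-1}$, the inclusion $(AA^{-1})^k\subseteq V$ implies $AA^{-1}\subseteq V_{(k)}$. So $U$ is precompact in the right uniformity, and by symmetry also in the left one. It is then precompact in the two-sided uniformity, which is complete.
\end{example}

To connect the condition with representations, we test $G$-continuous functions against translates of the Gaussian measure. (Such translates were used to prove whirliness by Moore and Solecki \cite{MS}.) For $f\in L^2(\Omega_\HH)$ put
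\[\widehat f(\xi)=\ip f{\EE(\xi)},\qquad\xi\in\HH.\]
If $\xi_n\to\xi$ weakly, then the sequence $\EE(\xi_n)$ is bounded in $L^2$ and converges weakly to $\EE(\xi)$. So $\widehat f$ is weakly sequentially continuous. If $f$ is bounded, then $\norm{\EE(\xi)}_1=1$ gives
\begin{equation}\label{eq:hat}
\abs{\widehat f(\pi(g)\xi)-\widehat f(\xi)}\leq\norm{gf-f}_\infty\quad\text{for all }\xi\in\HH,
\end{equation}
however large the norm of $\xi$.

\begin{theorem}\label{th:schwartz}
A Polish group with a topologically faithful spatial representation $\pi$ satisfies the Schwartz condition.
\end{theorem}

\begin{proof}
Given $V$, choose $\xi_1,\ldots,\xi_p\in\HH$ and $\e>0$ so that $g\in V$ whenever $\norm{\pi(g)\xi_i-\xi_i}<7\e$ for all $i$. Choose $G$-continuous functions $f_i$ with $\norm{f_i-W\xi_i}_2\leq\e$. Let $U$ be a neighbourhood of $e$ on which $\norm{gf_i-f_i}_\infty\leq\e$ for all $i$.

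An infinite subset of $U$ contains distinct elements $g_n$ such that $\pi(g_n)$ converges in the weak operator topology, say to $T$. For $\zeta\in\HH$, the vectors $b_n=\pi(g_n)^\ast\zeta-T^\ast\zeta$ satisfy
\[b_n\to0,\qquad\pi(g_n)b_n\to(1-TT^\ast)\zeta\qquad\text{weakly}.\]
By (\ref{eq:hat}), $\abs{\widehat{f_i}(h)-\widehat{f_i}(0)}\leq\e$ for all $h$ in the range of $1-TT^\ast$. If such an $h$ has norm one, then $\norm{\EE(h)-1}_2<2$, and
\[\abs{\ip{\xi_i}h}=\abs{\ip{W\xi_i}{\EE(h)-1}}\leq\abs{\widehat{f_i}(h)-\widehat{f_i}(0)}+2\e\leq3\e.\]
Hence $\xi_i$ is within $3\e$ of a vector $\zeta_i\in\ker(1-TT^\ast)$.

Since $\norm{T^\ast\zeta_i}=\norm{\zeta_i}$, the weak convergence $\pi(g_n)^\ast\zeta_i\to T^\ast\zeta_i$ holds in norm. Given $k$, we can therefore find $N$ such that
\[\norm{\pi(g_mg_n^{-1})\zeta_i-\zeta_i}=\norm{\pi(g_n)^\ast\zeta_i-\pi(g_m)^\ast\zeta_i}<\e/k\]
for all $i$ and all $m,n\geq N$. Put $A=\{g_n\colon n\geq N\}$. An element of $(AA^{-1})^k$ moves each $\zeta_i$ by less than $\e$, and so each $\xi_i$ by less than $7\e$.
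\end{proof}

\section{Abelian groups and Poisson suspensions}

A non-spatial near-action can have a spatial Koopman representation. For instance, the group of Example \ref{ex:content} acts on $[0,1)\times\{\pm1\}$ by $g(t,a)=(t,g(t)a)$. The $G$-continuous functions do not depend on $a$, while the Koopman representation is the sum of $\pi$ and a trivial one. So we need a second source of whirly actions. It will be provided by the following result.

\begin{theorem}\label{th:infinite}
Let $G$ be an abelian Polish group without the Mackey property, all of whose representations are spatial. Then $G$ has a near-action on an infinite non-atomic standard $\sigma$-finite space $Y$ with $Q_Y=0$.
\end{theorem}

Let $G$ be as in the theorem. Fix a countable dense subgroup $\Lambda$, a non-spatial near-action on a probability space $Z$, and a unit vector $u\in L^2(Z;\C)$ with $Q_Zu=0$. Then $Q_Z$ vanishes on the closed complex span $\HH$ of the orbit of $u$. By the spectral theorem, we can identify $\HH$ with $L^2(S,\sigma;\C)$ for a standard probability space $(S,\sigma)$, so that $u=\one_S$ and each $g\in G$ acts as multiplication by a function $\varphi_g$ of modulus one.

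Let $(\PP_k)_{k\geq1}$ be a refining and generating sequence of finite partitions of $S$ into sets of positive measure. Denote by $E_k$ the conditional expectation given $\PP_k$, and put
\[v_k(g)=E_k\abs{\varphi_g-E_k\varphi_g}^2=1-\abs{E_k\varphi_g}^2,\qquad D(g)=\sum_{k\geq1}v_k(g).\]
These are functions on $S$.

\begin{lemma}\label{l:variance}
After passing to a subsequence of $(\PP_k)$, the function $D(g)$ is finite a.e.\ for every $g\in\Lambda$, and $D(g)\to0$ in measure as $g\to e$.
\end{lemma}

\begin{proof}
Regard $\HH$ as a real Hilbert space. The representation in $\HH$ is spatial, so there is a sequence $(f_j)$ of $G$-continuous functions dense in $L^2(\Omega_\HH)$. Both $E_k$ and $\Gamma(E_k)$ converge strongly to the identity. Passing to a subsequence, we can assume that $\sum_k\int v_k(g)\,d\sigma<\infty$ for each $g\in\Lambda$, which gives the first assertion, and that
\[\norm{f_j-\Gamma(E_k)f_j}_2\leq2^{-k-1}\exp(-4^{k+1})\qquad(j\leq k).\]
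Recall that $\norm{\EE(a)}_2=\exp(\norm a^2/2)$. If $j\leq k$ and $\norm a\leq2^{k+1}$, it follows that
\[\abs{\widehat{f_j}(a)-\widehat{f_j}(E_ka)}=\abs{\ip{f_j-\Gamma(E_k)f_j}{\EE(a)}}\leq2^{-k-1}.\]
Suppose $\norm h\leq1$, and $E_kb_k=0$, $\norm{b_k}\leq2^k$ for $n\leq k\leq N$. The vectors $h+b_n+\dots+b_{k-1}$ and $h+b_n+\dots+b_k$ have norm at most $2^{k+1}$ and the same image under $E_k$. Telescoping, we obtain
\begin{equation}\label{eq:telescope}
\abs{\widehat{f_j}(h+b_n+\dots+b_N)-\widehat{f_j}(h)}\leq2^{1-n}\qquad(j\leq n).
\end{equation}

Put $A_n(g)=\bigcup_{k\geq n}\{v_k(g)>2^{-k}\}$. We claim that $\sigma(A_n(g_n))\to0$ for every sequence $g_n\to e$.

Fix $n$ and write $g=g_n$. For $k\geq n$, let $B_k$ be the set of points at which $k$ is the least index $\geq n$ with $v_k(g)>2^{-k}$. This set is $\PP_k$-measurable. Define
\[b_k=\frac{\one_{B_k}}{v_k(g)}\,\overline{(\varphi_g-E_k\varphi_g)},\]
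with $b_k=0$ off $B_k$. Then
\[E_kb_k=0,\qquad E_k(\varphi_gb_k)=\one_{B_k},\qquad\norm{b_k}^2=\int_{B_k}\frac{d\sigma}{v_k(g)}\leq2^k.\]
So $\varphi_gb_k=\one_{B_k}+b_k'$, where $E_kb_k'=0$ and $\norm{b_k'}\leq\norm{b_k}$. Choose $N\geq n$ so large that the indicator function $h_n$ of $B_n\cup\dots\cup B_N$ has integral at least $\sigma(A_n(g))/2$. The element $g$ sends $b_n+\dots+b_N$ to $h_n+b_n'+\dots+b_N'$. By (\ref{eq:hat}) and two applications of (\ref{eq:telescope}),
\[\abs{\widehat{f_j}(h_n)-\widehat{f_j}(0)}\leq2^{2-n}+\norm{g_nf_j-f_j}_\infty\qquad(j\leq n).\]
The functions $\EE(h_n)$ are bounded in $L^2$ and the $f_j$ are dense, so $\EE(h_n)\to1$ weakly. Hence $\int h_n\,d\sigma=\ip{\EE(h_n)}{Wu}\to0$, proving the claim.

Let $\e>0$. By the claim, there are an $n$ with $2^{1-n}<\e$ and a neighbourhood $U$ of $e$ such that $\sigma(A_n(g))<\e$ for all $g\in U$. Outside $A_n(g)$ we have $D(g)\leq\e+\sum_{k<n}v_k(g)$. It remains to note that $\int v_k(g)\,d\sigma\leq\norm{gu-u}^2\to0$ as $g\to e$.
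\end{proof}

From now on the partitions are as in Lemma \ref{l:variance}.

\begin{lemma}\label{l:w}
There are near-actions of $G$ on probability spaces $Z_k$, and real functions $w_{k,s}\in L^2(Z_k)$ depending only on $k$ and on the cell of $\PP_k$ containing $s\in S$, such that
\begin{enumerate}
\item $\norm{gw_{k,s}-w_{k,s}}_2^2\leq4v_k(g)(s)$ for all $g\in G$;
\item $\norm{Q_{Z_k}\exp(itw_{k,s})}_2^2\to\exp(-t^2)$ as $k\to\infty$, for all $s\in S$ and $t\in\R$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a cell $C\in\PP_k$, view the unit vector $u_C=\sigma(C)^{-1/2}\one_C\in\HH$ as a function on $Z$. The number $\ip{gu_C}{u_C}$ is the value of $E_k\varphi_g$ on $C$. Hence $g$ moves the unit vector $u_C\otimes\overline{u_C}\in L^2(Z\times Z;\C)$ by a distance whose square is the value of $2v_k(g)$ on $C$. By Lemma \ref{l:product}, this vector is annihilated by $Q=Q_{Z\times Z}$. Either its real or its imaginary part has squared norm at least $1/2$. Normalizing that part, we get a real unit vector $y_C$ with $Qy_C=0$ and $\norm{gy_C-y_C}_2^2\leq4v_k(g)\vert_C$.

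For an integer $m$ to be chosen, put $Z_k=(Z\times Z)^m$ and
\[w_{k,s}(x_1,\ldots,x_m)=m^{-1/2}\left(y_C(x_1)+\dots+y_C(x_m)\right),\qquad s\in C.\]
The summands are independent and centred, so (1) holds. As $\tau\to0$, we have $(\exp(i\tau y_C)-1)/\tau\to iy_C$ in $L^2$, and therefore
\[\norm{Q\exp(i\tau y_C)}_2^2=1-\norm{(1-Q)(\exp(i\tau y_C)-1)}_2^2=1-\tau^2+o(\tau^2).\]
By Lemma \ref{l:product},
\[\norm{Q_{Z_k}\exp(itw_{k,s})}_2^2=\norm{Q\exp(ity_C/\sqrt m)}_2^{2m},\]
which tends to $\exp(-t^2)$ as $m\to\infty$, locally uniformly in $t$. Choose $m$ so that the error is less than $1/k$ for $\abs t\leq k$ and for each of the finitely many cells $C$.
\end{proof}

We now use the classical device of summing coboundaries of almost invariant functions to obtain a cocycle.

\begin{proof}[Proof of Theorem \ref{th:infinite}]
Let $Y=S\times\prod_kZ_k\times\R$, with Lebesgue measure on the last factor. For $g\in\Lambda$ put
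\[g(s,z,r)=(s,gz,r+c(g,s,z)),\qquad c(g,s,z)=\sum_k\bigl(w_{k,s}(gz_k)-w_{k,s}(z_k)\bigr).\]
For fixed $s$ the terms of the series are independent and centred, and their variances add up to at most $4D(g)(s)$. By Lemma \ref{l:variance}, the series converges a.e. It satisfies the cocycle identity, so we obtain a homomorphism $\Lambda\to\Aut(Y)$.

By the same lemma and Chebyshev's inequality, $c(g,\cdot,\cdot)\to0$ in measure as $g\to e$ in $\Lambda$. Testing on functions $a(s,z)\beta(r)$, with $a$ bounded and $\beta\in L^2(\R)$, we see that the homomorphism is continuous. Since $\Aut(Y)$ is complete in its two-sided uniformity, the homomorphism extends to a near-action of $G$.

Omitting the factor $Z_k$ and the $k$-th term of the series, we get in the same way a near-action on a space $Y_k$. The change of variable $r\mapsto r-w_{k,s}(z_k)$ is a measure-preserving isomorphism $Y\to Z_k\times Y_k$. It is equivariant for $\Lambda$, and so for $G$.

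Let $F\in L^2(Y)$ be $G$-continuous. Write $Q_k$ for the operator $Q_{Z_k}$ acting in the variable $z_k$. By Lemma \ref{l:product} applied to $Z_k\times Y_k$, the function $F(s,z,r+w_{k,s}(z_k))$ is fixed by $Q_k$. Let $\widetilde F(s,z,t)$ be the Fourier--Plancherel transform of $F$ in the last variable, and let $M_k$ be multiplication by $\exp(itw_{k,s}(z_k))$. Then $Q_kM_k\widetilde F=M_k\widetilde F$, so
\begin{equation}\label{eq:fixed}
\norm{Q_kM_k\widetilde F}_2=\norm{\widetilde F}_2\qquad\text{for all }k.
\end{equation}
On the other hand, suppose that $\Psi(s,z,t)$ is square integrable and depends on only finitely many coordinates of $z$. For large $k$,
\[\norm{Q_kM_k\Psi}_2^2=\int\abs\Psi^2\,\norm{Q_{Z_k}\exp(itw_{k,s})}_2^2.\]
By Lemma \ref{l:w}(2) and dominated convergence, this tends to $\int\abs\Psi^2\exp(-t^2)$. Such $\Psi$ are dense and the operators $Q_kM_k$ are contractions, so the same limit formula holds for $\widetilde F$. Comparing with (\ref{eq:fixed}), we get $\int\abs{\widetilde F}^2(1-\exp(-t^2))=0$. Hence $F=0$.
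\end{proof}

To return to a probability space, we use the Poisson suspension; for Polish groups this construction is studied in \cite{AR,HL}. Let $(Y,\nu)$ be an infinite non-atomic standard $\sigma$-finite space. Denote by $Y^\ast$ the space of configurations $\omega$ of the Poisson process with intensity $\nu$. It is a standard non-atomic probability space, and automorphisms of $Y$ act on it by push-forward. For $f\in L^2(Y^\ast)$ put
\[T_nf(y_1,\ldots,y_n)=\sum_{J\subseteq\{1,\ldots,n\}}(-1)^{n-\abs J}\,\E f\Bigl(\omega+\sum_{j\in J}\delta_{y_j}\Bigr).\]
By a theorem of Last and Penrose (\cite{LP}, Thms.~1.1 and 1.3), the map $f\mapsto(T_nf/\sqrt{n!})_{n\geq0}$ is a well-defined isometry of $L^2(Y^\ast)$ onto $\bigoplus_{n\geq0}L^2_{\mathrm{sym}}(Y^n)$. It is clearly equivariant. Thus a near-action on $Y$ gives a near-action on $Y^\ast$ whose Koopman representation contains $L^2(Y)$.

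\begin{lemma}\label{l:poisson}
If $Q_Y=0$, then the near-action on $Y^\ast$ is whirly.
\end{lemma}

\begin{proof}
The operator $T_n$ is equivariant and $\norm{T_nf}_\infty\leq2^n\norm f_\infty$. So if $f$ is $G$-continuous, then $T_nf$ is a square integrable $G$-continuous function on $Y^n$. For $n\geq1$ we have $Q_{Y^n}=0$ by Lemma \ref{l:product}, whence $T_nf=0$. Thus $f$ is constant.
\end{proof}

\begin{corollary}\label{c:dichotomy}
For an abelian Polish group $G$, exactly one of the following holds: $G$ has the Mackey property, or $G$ has a whirly near-action on $(X,\mu)$.
\end{corollary}

\begin{proof}
The two are incompatible by Theorem \ref{th:gtw}. Suppose the Mackey property fails. If some representation is not spatial, then its whirly summand (Theorem \ref{th:split}) is non-zero, and we take the Gaussian near-action of that summand. Otherwise, apply Theorem \ref{th:infinite} and Lemma \ref{l:poisson}.
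\end{proof}

\section{Closed whirly subgroups}

We can now state the main result.

\begin{theorem}\label{th:main}
Let $G$ be a unitarily representable Polish group. Each of the following conditions implies that $G$ is isomorphic to a closed subgroup of $\Aut(X,\mu)$ whose action on $(X,\mu)$ is whirly.
\begin{enumerate}
\item Some Gaussian near-action of $G$ is not spatial.
\item $G$ fails the Schwartz condition.
\item $G$ is abelian, and some near-action of $G$ on a probability space is not spatial.
\end{enumerate}
The action can be chosen Gaussian if and only if \textup{(1)} holds.
\end{theorem}

A closed subgroup of $\Aut(X,\mu)$ is unitarily representable through its Koopman representation, and a whirly near-action on $(X,\mu)$ is not spatial. So the theorem, together with Example \ref{ex:ufss}, gives two exact criteria.

\begin{corollary}
An abelian Polish group admits a closed whirly embedding if and only if it is unitarily representable and fails the Mackey property.\qed
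\end{corollary}

\begin{corollary}\label{c:lie}
A Polish group that is uniformly free from small subgroups admits a closed whirly embedding if and only if it is unitarily representable and not locally compact. In particular, a separable Banach--Lie group admits one if and only if it is unitarily representable and infinite-dimensional.\qed
\end{corollary}

\begin{example}
Let $H$ be a non-trivial Polish group with a topologically faithful representation in $\KK$. The pointwise representation of $L^0(X,\mu;H)$ in $L^2(X,\mu;\KK)$ is topologically faithful, as one sees by testing on constant functions (cf.\ \cite{P}, Lemma 6.5). By Example \ref{ex:L0}, condition (2) applies. This contains Theorem \ref{th:pestov}.

More generally, let $G$ be unitarily representable, with a non-trivial closed subgroup that is a whirly group. That subgroup acts trivially in every spatial near-action (\cite{P}, Thm.~3.1, and \cite{GTW}, Thm.~0.4). So a faithful Gaussian near-action of $G$ is not spatial, and (1) applies. This contains the second assertion of Theorem \ref{th:hs}.
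\end{example}

\begin{example}
For $0<p\leq2$, the function $\exp(-\norm x_p^p)$ is positive definite on $\ell^p$ and on $L^p[0,1]$, by a classical theorem of Schoenberg. It determines the topology, so these groups are unitarily representable. By Corollary \ref{c:lie}, they admit closed whirly embeddings. The case $p=2$ answers the question of Glasner and Weiss about the Hilbert space. Note that $\ell^p$ contains no non-trivial whirly group, because its continuous characters separate points.
\end{example}

\begin{proof}[Proof of Theorem \ref{th:main}]
We begin with an observation. Let $\pi$ be a representation in a non-zero space, and let $\rho$ be a topologically faithful representation with a non-zero invariant vector. Then $\pi\otimes\rho$ is topologically faithful. Indeed, it contains $\pi$. So if $(\pi\otimes\rho)(g_n)\to1$, then $\pi(g_n)\to1$, hence $1\otimes\rho(g_n)\to1$, and $g_n\to e$.

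Let $X_0$ be the Gaussian near-action of a topologically faithful representation of $G$, and let $\rho$ be its Koopman representation. Then $\rho$ is topologically faithful and fixes the constants.

Assume (1). By Theorem \ref{th:split}, $G$ has a whirly representation $\pi$ in a non-zero space. The representation $\pi\otimes\rho$ is whirly by Theorem \ref{th:tensor}, and topologically faithful by the observation. Its Gaussian near-action is a closed whirly embedding. Conversely, a Gaussian closed whirly embedding is itself a non-spatial Gaussian near-action.

Condition (2) implies (1) by Theorem \ref{th:schwartz}.

Finally, assume that (3) holds and (1) fails. Let $Y$ be given by Theorem \ref{th:infinite}. Then $Q_{Y\times X_0}=0$ by Lemma \ref{l:product}, so the near-action on $(Y\times X_0)^\ast$ is whirly by Lemma \ref{l:poisson}. Its Koopman representation contains $L^2(Y)\otimes L^2(X_0)$, which is topologically faithful by the observation. This is the required embedding.
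\end{proof}

\section{Some problems}

\begin{enumerate}
\item Does every unitarily representable Polish group without the Mackey property admit a closed whirly embedding? We have not been able to decide this. A counterexample would be non-abelian, would satisfy the Schwartz condition, and would have only spatial Gaussian near-actions. Commutativity enters our argument through the spectral model used in Lemmas \ref{l:variance} and \ref{l:w}.
\item Does Corollary \ref{c:dichotomy} hold for all Polish groups, or at least for those with a compatible bi-invariant metric?
\item Can the summand $\HH_s$ of Theorem \ref{th:split} be described in terms of the geometry of $\pi$ alone? By Example \ref{ex:content}, it need not contain any non-zero vector $\xi$ such that $\pi(V)\xi$ is precompact for some neighbourhood $V$ of $e$.
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{ACDT} L. Au{\ss}enhofer, M. J. Chasco, X. Dom\'{\i}nguez and V. Tarieladze, \emph{On Schwartz groups}, Studia Math. \textbf{181} (2007), 199--210.

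\bibitem{AR} N. Avraham-Re'em and E. Roy, \emph{Poissonian actions of Polish groups}, arXiv:2403.19567.

\bibitem{En} P. Enflo, \emph{Uniform structures and square roots in topological groups} I, II, Israel J. Math. \textbf{8} (1970), 230--272.

\bibitem{GTW} E. Glasner, B. Tsirelson and B. Weiss, \emph{The automorphism group of the Gaussian measure cannot act pointwise}, Israel J. Math. \textbf{148} (2005), 305--329.

\bibitem{GW} E. Glasner and B. Weiss, \emph{Spatial and non-spatial actions of Polish groups}, Ergodic Theory Dynam. Systems \textbf{25} (2005), 1521--1538. Preprint version: \emph{$G$-continuous functions and whirly actions}, arXiv:math/0405352.

\bibitem{HL} F. Hoareau and F. Le Ma\^{\i}tre, \emph{Spatial models for boolean actions in the infinite measure-preserving setup}, arXiv:2406.02401.

\bibitem{HS} Y. H\"oll and F. M. Schneider, \emph{Whirliness beyond amenability}, arXiv:2608.11662.

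\bibitem{J} S. Janson, \emph{Gaussian Hilbert Spaces}, Cambridge University Press, 1997.

\bibitem{KL} D. Kerr and H. Li, \emph{Ergodic Theory: Independence and Dichotomies}, Springer, 2016.

\bibitem{KSZ} I. Kousek, V. Saavedra-Araya and R. Zelada, \emph{Rigidity sequences with dense orbits}, arXiv:2612.15459.

\bibitem{LP} G. Last and M. D. Penrose, \emph{Poisson process Fock space representation, chaos expansion and covariance inequalities}, Probab. Theory Related Fields \textbf{150} (2011), 663--690.

\bibitem{MS} J. T. Moore and S. Solecki, \emph{A Boolean action of $C(M,U(1))$ without a spatial model and a re-examination of the Cameron--Martin theorem}, arXiv:1201.3947.

\bibitem{P} V. Pestov, \emph{Concentration of measure and whirly actions of Polish groups}, in: Probabilistic Approach to Geometry, Adv. Stud. Pure Math. \textbf{57} (2010), 383--403; arXiv:0903.0191.

\bibitem{PS} V. G. Pestov and F. M. Schneider, \emph{On amenability and groups of measurable maps}, J. Funct. Anal. \textbf{273} (2017), 3859--3874.

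\end{thebibliography}

\end{document}
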